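\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\Ecs}{E_{\mathrm{sq}}^{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the gap between two additive entanglement measures]{On the gap between squashed entanglement and conditional entanglement of mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditional entanglement of mutual information $E_I$ was introduced in \cite{YHW08} as an additive entanglement measure dominating the squashed entanglement $\Esq$, and it has remained open whether the two coincide. In this article, we show that they are not even comparable. More precisely, along a large class of linear pencils $\omega_t$, which includes states of two qubits, we prove that $\Esq(\omega_t)=O(t^2)$ while $E_I(\omega_t)\sim \V\,t^2\log(1/t)$, and we identify the constant $\V>0$. For the antisymmetric state on $\C^d\otimes\C^d$, whose squashed entanglement is $O(1/d)$, we obtain the exact value $E_I=\frac12\log\frac{2d}{d-1}$. Each result implies that $E_I$ is not monogamous. The guiding idea, taken from the isometric theory of Schatten classes, is to compare the singularities produced by vanishing Kato-Rellich eigenvalue branches. To control extensions of unbounded dimension, we combine it with a variational formula for the conditional entropy.
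\end{abstract}
\maketitle

\section{Introduction and main results}
In \cite{CHPR22}, Chattopadhyay, Hong, Pradhan and Ray ruled out isometric embeddings between many finite dimensional Schatten classes by the following device. The eigenvalues of a self-adjoint pencil can be arranged in analytic branches. A trace function of the pencil can then fail to be analytic only through the branches which vanish, and these contribute terms of known order and sign. Two quantities are told apart by showing that their singular terms cannot match. Here we apply this idea to the von Neumann entropy, in order to tell apart two entanglement measures.

Let $\omega$ be a state on a tensor product $AB$ of finite dimensional Hilbert spaces. Its \emph{squashed entanglement} \cite{CW04}, its \emph{conditional entanglement of mutual information} \cite{YHW08} and its \emph{c-squashed entanglement} \cite{Tu02} are
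\begin{align*}
\Esq(\omega)&=\tfrac12\inf I(A:B|E),\\
E_I(\omega)&=\tfrac12\inf\big[I(AA':BB')-I(A':B')\big],\\
\Ecs(\omega)&=\tfrac12\inf\sum_r p_r\,I(A:B)_{\omega_r}.
\end{align*}
The first two infima run over all extensions of $\omega$ to $ABE$ and to $AA'BB'$ respectively, with auxiliary spaces of arbitrary finite dimension. The third runs over all convex decompositions $\omega=\sum_rp_r\omega_r$ into states. Both $\Esq$ and $E_I$ are convex, monotone under local operations and classical communication, additive on tensor products, asymptotically continuous and faithful \cite{CW04}, \cite{AF04}, \cite{YHW08}, \cite{BCY11}. They are the standard examples of measures with all these properties. Both are also optimal rates of quantum communication, for state redistribution and for partial state merging respectively. By \cite{YHW08},
\begin{equation}\label{chain}
\Esq(\omega)\leq E_I(\omega)\leq\Ecs(\omega)\leq\tfrac12I(A:B)_\omega .
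\end{equation}

The measure $E_I$ has since been studied in connection with broadcasting \cite{PCMH09}, local recoverability \cite{Wi15}, de Finetti reductions \cite{LW17} and multivariate trace inequalities \cite{BT24}. The quantities $\Esq$ and $\Ecs$ are known to differ on antisymmetric states of large dimension, as a consequence of \cite{CSW12}. This does not tell us which of the first two inequalities in \eqref{chain} is strict, and to the best of our knowledge no state with $\Esq<E_I$ has been exhibited. A related uncertainty concerns monogamy. Koashi and Winter \cite{KW04} proved that $\Esq(A:BC)\geq \Esq(A:B)+\Esq(A:C)$, but their argument does not apply to $E_I$.

\begin{que}\label{que}
Is $E_I=\Esq$? If not, is $E_I$ at least monogamous?
\end{que}

We answer both parts in the negative. Let $\sigma$ be an invertible state on $A$, let $L$ be any operator on $A$, and let $B=\C^2$ with basis $e_0,e_1$. For real $t$, define $V_t:A\to AB$ and a state $\omega_t$ by
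\begin{equation}\label{pencil}
V_tu=u\otimes e_0+t\,Lu\otimes e_1,\qquad \omega_t=\frac{V_t\sigma V_t^*}{Z_t},\qquad Z_t=1+t^2\Tr\sigma L^*L .
\end{equation}
For a state $\tau$ on $A$, put $\Var_\tau(L)=\Tr\tau L^*L-|\Tr\tau L|^2$, and let
\[
\V(\sigma,L)=\min\Big\{\sum_rp_r\Var_{u_ru_r^*}(L):\ \sigma=\sum_rp_ru_ru_r^*,\ p_r\geq0,\ \|u_r\|=1\Big\}.
\]
This number vanishes only if $\sigma$ is a mixture of eigenvectors of $L$, and then every $\omega_t$ is separable. Our first theorem reads as follows.

\begin{thm}[Separation along a linear pencil]\label{main1}
Let $\omega_t$ be as in \eqref{pencil}. As $t\downarrow0$, the following hold.
\begin{enumerate}
\item $\Esq(\omega_t)=O(t^2)$.
\item Both $E_I(\omega_t)$ and $\Ecs(\omega_t)$ equal $\big(\V(\sigma,L)+o(1)\big)\,t^2\log(1/t)$.
\end{enumerate}
In particular, $E_I(\omega_t)/\Esq(\omega_t)\to\infty$ whenever the states $\omega_t$, $t>0$, are entangled.
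\end{thm}

Thus no inequality $E_I\leq K\Esq$ holds, even for two qubits; see Remark \ref{qubits} for an explicit family. The term $t^2\log(1/t)$ is the contribution of an eigenvalue branch with a double zero. A single conditioning system $E$ can be chosen so that no such branch occurs, at the price of being entangled with $A$. We show that the functional defining $E_I$ does not allow this price to be paid. Our second theorem gives a separation of constant size, with an exact value.

\begin{thm}[Separation on antisymmetric states]\label{main2}
For $d\geq2$, let $\alpha_d$ be the normalized projection onto the antisymmetric subspace of $\C^d\otimes\C^d$.
\begin{enumerate}
\item $E_I(\alpha_d)=\Ecs(\alpha_d)=\dfrac12\log\dfrac{2d}{d-1}$.
\item For every $\eps\in(0,1)$, there is a state on a finite dimensional space $ABC$ with
\[
E_I(A:B)=E_I(A:C)\geq(1-\eps)\,E_I(A:BC)>0 .
\]
\end{enumerate}
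\end{thm}

For comparison, Christandl, Schuch and Winter \cite{CSW12} showed that
\begin{equation}\label{csw}
\Esq(\alpha_d)\leq\log\frac{d+2}{d}\quad(d\text{ even}),\qquad \Esq(\alpha_d)\leq\frac12\log\frac{d+3}{d-1}\quad(d\text{ odd}),
\end{equation}
and Lami \cite{La26} has recently evaluated $\Esq(\alpha_d)$ for even $d$. Part (1) is a conditional version, for $\alpha_d$, of the bound of Carlen, Lieb and Reuvers \cite{CLR16} on the mutual information of two fermions. Since $E_I(A:B)\leq E_I(A:BC)$ always holds, part (2) says that monogamy fails as badly as monotonicity permits.

The singularity of the entropy at a vanishing eigenvalue was recently used by Ahmed and Smith \cite{AS26} to show that the infimum defining $\Esq$ need not be attained. In that work, as in \cite{CHPR22}, one fixed finite dimensional object is perturbed. In a lower bound for $E_I(\omega_t)$, the extension depends on $t$ and its dimension is not bounded, so the error terms of an eigenvalue expansion are not under control. We therefore recover the singular term from an integral formula which does not see the dimension. The proof of Theorem \ref{main2} rests on this formula and needs no expansion.

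Section \ref{pre} collects the background and the two tools just described. Theorem \ref{main1} is proved in Section \ref{secpencil}, and Theorem \ref{main2} in Section \ref{secanti}.

\section{Preliminaries}\label{pre}
Hilbert spaces are complex and, unless stated otherwise, finite dimensional. Inner products are linear in the second variable, and logarithms are natural. Juxtaposition of spaces denotes their tensor product, and an operator on one factor is identified with its tensor product with the identity. Given a state or a unit vector, $\rho_X$ denotes its marginal on $X$, and $S(X)=S(\rho_X)=-\Tr\rho_X\log\rho_X$. We write
\begin{gather*}
S(X|Y)=S(XY)-S(Y),\qquad I(X:Y)=S(X)-S(X|Y),\\
I(X:Y|Z)=S(X|Z)-S(X|YZ).
\end{gather*}
The last quantity is symmetric in $X,Y$, and it is non-negative by strong subadditivity \cite{LR73}.

Every extension of $\omega$ to $AA'BB'$ is the marginal of a unit vector $\psi\in ABA'B'F$. We call $\psi$ a \emph{pure extension} of $\omega$ and put $D(\psi)=I(AA':BB')-I(A':B')$. Expanding in entropies gives
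\begin{equation}\label{rule}
\begin{aligned}
D(\psi)&=I(A:BB'|A')+I(A':B|B')\\
&=I(B:AA'|B')+I(A:B'|A').
\end{aligned}
\end{equation}

\subsection{Two properties of squashed entanglement:}
We shall use the following published results.
\begin{enumerate}
\item[(M)] \cite[Proposition 3]{CW04} If a quantum instrument acting on one party turns $\omega$ into the states $\omega_k$ with probabilities $p_k$, then $\sum_kp_k\Esq(\omega_k)\leq\Esq(\omega)$.
\item[(F)] \cite{BCY11} For fixed $A$ and $B$, there is $c>0$ such that $\Esq(\omega)\geq c\min_\tau\|\omega-\tau\|_1^2$ for all states $\omega$ on $AB$, where $\tau$ runs over the separable states.
\end{enumerate}

\subsection{Entropy along Kato-Rellich branches:}
By the Kato-Rellich theorem \cite[Chapter II, Theorem 6.1]{Ka95}, the eigenvalues of a real-analytic family of self-adjoint matrices can locally be listed, with multiplicity, as real-analytic functions. The next lemma is the entropic counterpart of the expansions in \cite[Section 4]{CHPR22}.

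\begin{lma}\label{kato}
Let $\rho(t)$ be a real-analytic family of states for $t$ near $0$, and suppose that $\rho(-t)$ is unitarily equivalent to $\rho(t)$. Then, as $t\downarrow0$,
\[
S(\rho(t))=S(\rho(0))+2\kappa\,t^2\log(1/t)+O(t^2),
\]
where $\kappa$ is the sum of $\lim_{t\to0}t^{-2}\lambda_k(t)$ over the eigenvalue branches $\lambda_k$ with $\lambda_k(0)=0$. If $\rho(t)$ has constant rank, then $\kappa=0$.
\end{lma}
\begin{proof}
The branches with $\lambda_k(0)>0$ together contribute an even analytic function, which is $S(\rho(0))+O(t^2)$. Any other branch either vanishes identically or, being non-negative, has the form $t^{m}\mu(t)$ with $m\geq2$ even, $\mu$ analytic and $\mu(0)>0$. In the latter case it contributes $m\mu(0)t^m\log(1/t)+O(t^m)$, which is $O(t^2)$ unless $m=2$. If the rank is constant, the latter case does not occur.
\end{proof}

\subsection{A variational formula for the conditional entropy:}\label{subvar}
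Let $(e_j)$ be an orthonormal basis of a space $C$, and let $\psi=\sum_je_j\otimes\psi_j$ be a unit vector in $C\otimes\K$. Suppose that $\K=XY$. For a tuple $x=(x_j)$ of operators on $X$, put
\[
x\cdot\psi=\sum_jx_j\psi_j\in\K,\qquad N(x)=\sum_j\langle\psi,x_jx_j^*\psi\rangle .
\]
For $\lambda>0$ and $v\in\K$, define
\[
g_X(\lambda,v)=\inf_x\big\{\|v-x\cdot\psi\|^2+\lambda N(x)\big\}.
\]
Finally, let $n_X=\rho_Y(\rho_X+\rho_Y)^{-1}$, an operator on $\K$, with the inverse taken on the support. The following is a form of Kosaki's variational expression \cite{Ko86}. Formulas of this kind were applied to squashed entanglement in \cite{FF22}.

\begin{lma}\label{var}
With the above notation, the following hold.
\begin{enumerate}
\item $0\leq n_X\leq1$, and for every $v\in\K$,
\[
\langle v,n_Xv\rangle=\sup_x\big\{2\re\langle v,x\cdot\psi\rangle-\|x\cdot\psi\|^2-N(x)\big\}.
\]
\item The vectors $\psi_j$ lie in the spectral subspace of $n_X$ for the interval $(0,1)$, and
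\begin{align}
S(C|X)&=\sum_j\big\langle\psi_j,\big(\log(1-n_X)-\log n_X\big)\psi_j\big\rangle\label{logform}\\
&=\int_0^\infty\Big(\sum_jg_X(\lambda,\psi_j)-\frac{\lambda}{1+\lambda}\Big)\frac{d\lambda}{\lambda}.\label{intform}
\end{align}
\item If $\K=X_1X_2Y$, then $g_{X_1X_2}\leq g_{X_1}$ and $n_{X_1}\leq n_{X_1X_2}$.
\end{enumerate}
\end{lma}
\begin{proof}
Take a Schmidt decomposition $\psi=\sum_k\sqrt{s_k}\,u_k\otimes w_k$ with $s_k>0$, $u_k\in CX$ and $w_k\in Y$. Let $(f_i)$ be an orthonormal eigenbasis of $\rho_X$, with eigenvalues $r_i$. Regard $x$ as the operator $CX\to X$ sending $e_j\otimes f$ to $x_jf$, and put $z_{ik}=\langle f_i,xu_k\rangle$. These numbers can be prescribed freely. We have
\[
x\cdot\psi=\sum_{i,k}\sqrt{s_k}\,z_{ik}\,f_i\otimes w_k,\qquad N(x)=\Tr\rho_Xxx^*\geq\sum_{i,k}r_i|z_{ik}|^2,
\]
with equality if $x$ vanishes on the orthogonal complement of the $u_k$. Minimizing over each $z_{ik}$ separately, we get
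\[
g_X(\lambda,v)=\|v\|^2-\sum_{i,k}\frac{s_k}{s_k+\lambda r_i}\,|\langle f_i\otimes w_k,v\rangle|^2 .
\]
The case $\lambda=1$ gives (1). The $\psi_j$ lie in the span of those $f_i\otimes w_k$ for which $r_i>0$. The weights $m_{ik}=\sum_j|\langle f_i\otimes w_k,\psi_j\rangle|^2$ form a probability distribution with marginals $(r_i)$ and $(s_k)$. Hence
\[
S(C|X)=S(Y)-S(X)=\sum_{i,k}m_{ik}\log(r_i/s_k).
\]
This is \eqref{logform}. It also gives \eqref{intform}, because $\log a=\int_0^\infty\big(\frac{\lambda a}{1+\lambda a}-\frac{\lambda}{1+\lambda}\big)\frac{d\lambda}{\lambda}$ for $a>0$. Part (3) holds because a larger tensor factor admits more tuples $x$.
\end{proof}

\section{Separation of $E_I$ from $\Esq$ along a linear pencil}\label{secpencil}
Throughout this section, $\sigma$ and $L$ are fixed and $\V=\V(\sigma,L)$. The state $\omega_t$ is supported in the range of $V_t$. Hence each of its pure extensions has the form
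\begin{equation}\label{form}
\psi=e_0\otimes\psi_0+e_1\otimes\psi_1,\qquad\psi_1=tL\psi_0,
\end{equation}
where $\psi_0\in\K=AA'B'F$ has marginal $\sigma/Z_t$ on $A$. We use the notation of Subsection \ref{subvar} with $C=B$. The lemma below replaces the vanishing eigenvalue branch when the extension varies with $t$.

\begin{lma}\label{key}
Let $0<\eps<1$, $K>0$ and $0<\gamma<\V$. There is $t_0>0$ with the following property. If $0<t<t_0$ and $\psi$ is a pure extension of $\omega_t$ with $D(\psi)\leq Kt^2\log(1/t)$, then
\[
g_{B'}(\lambda,\psi_1)\geq\gamma t^2\qquad\text{for all }\lambda\geq t^{2-\eps}.
\]
\end{lma}
\begin{proof}
Suppose not. Then there is a sequence of values $t\to0$, with corresponding $\psi$ and $\lambda\geq t^{2-\eps}$, along which the conclusion fails. We suppress the index. The spaces $A',B',F$ may change along the sequence.

Choose a tuple $(x_0,x_1)=(tb,c)$ of operators on $B'$ witnessing $g_{B'}(\lambda,\psi_1)<\gamma t^2$. By \eqref{form}, this means that
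\begin{equation}\label{witness}
\|(L-b-cL)\psi_0\|^2+\langle\psi,M\psi\rangle<\gamma,\qquad M=\lambda\,bb^*+\lambda t^{-2}cc^*.
\end{equation}

\medskip
{\bf Step I: Truncation.} Let $R=t^{-\eps/2}$, let $p$ be the spectral projection of $M$ for $[0,R]$, and put $\beta=pb$. From \eqref{witness} and $pMp\leq R$, we get
\begin{gather*}
\|(1-p)\psi_0\|^2\leq\|(1-p)\psi\|^2\leq\gamma\,t^{\eps/2},\\
\|pc\|^2\leq Rt^2/\lambda\leq t^{\eps/2},\qquad\|\beta\|^2\leq R/\lambda\leq t^{-2+\eps/2}.
\end{gather*}
Since $L$ commutes with the operators on $B'$,
\[
(L-\beta)\psi_0=p(L-b-cL)\psi_0+pcL\psi_0+L(1-p)\psi_0 .
\]
The last two terms tend to zero in norm. Therefore
\begin{equation}\label{small}
\limsup\|(L-\beta)\psi_0\|^2\leq\gamma .
\end{equation}
In particular, $\|\beta\psi_0\|$ stays bounded.

\medskip
{\bf Step II: Filtering.} Define an operator $T$ on $BB'$ by
\[
T(e_0\otimes w_0+e_1\otimes w_1)=e_0\otimes w_0+e_1\otimes\beta w_0 .
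\]
Then $\|T\|^2\leq1+t^{-2+\eps/2}$. Let $\tau$ be the marginal on $AB$ of the unnormalized vector $T\psi=e_0\otimes\psi_0+e_1\otimes\beta\psi_0$. Its trace $Z_t^{-1}+\|\beta\psi_0\|^2$ is bounded and bounded away from zero.

Consider an instrument on $BB'$ which has $T/\|T\|$ as one of its Kraus operators and afterwards discards $B'$. It produces the state $\tau/\Tr\tau$ with probability $\Tr\tau/\|T\|^2$. By (M) and \eqref{rule},
\[
\frac{\Tr\tau}{\|T\|^2}\,\Esq\Big(\frac{\tau}{\Tr\tau}\Big)\leq\Esq(A:BB')_\psi\leq\frac12I(A:BB'|A')\leq\frac12D(\psi).
\]
Hence $\Esq(\tau/\Tr\tau)=O\big(t^{\eps/2}\log(1/t)\big)$, which tends to zero. The operators $\tau$ act on the fixed space $AB$. By (F), a subsequence converges to a separable operator
\[
\tau_\infty=\sum_ru_ru_r^*\otimes v_rv_r^*,\qquad\|u_r\|=1,\quad v_r=v_{r0}e_0+v_{r1}e_1 .
\]

\medskip
{\bf Step III: Conclusion.} The compression of $\tau$ to $A\otimes e_0$ is $\sigma/Z_t$. Thus $\sigma=\sum_r|v_{r0}|^2u_ru_r^*$. Define $G:AB\to A$ by $G(u\otimes e_0+u'\otimes e_1)=Lu-u'$. Then $\Tr G\tau G^*=\|(L-\beta)\psi_0\|^2$. For a unit vector $u$, we have $\min_{z\in\C}\|Lu-zu\|^2=\Var_{uu^*}(L)$. So \eqref{small} yields
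\[
\gamma\geq\Tr G\tau_\infty G^*=\sum_r\|v_{r0}Lu_r-v_{r1}u_r\|^2\geq\sum_r|v_{r0}|^2\Var_{u_ru_r^*}(L)\geq\V .
\]
This contradicts $\gamma<\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have $V_{-t}=\operatorname{diag}(1,-1)_B\,V_t$. Hence all the families below satisfy the symmetry hypothesis of Lemma \ref{kato}.

\medskip
{\bf The upper bound for $\Esq$.} We construct an extension whose relevant marginals have constant rank. Fix $s>0$ so small that $s\|L\|<1$ and $\sigma'=\sigma-s^2L\sigma L^*$ is positive definite. Let $\varphi\in AF$ have marginal $\sigma'$ on $A$, where $\dim F=\dim A$. Since $\varphi$ has full Schmidt rank, there is an operator $f$ on $F$ with $f\varphi=L\varphi$. With $(\delta_n)$ the standard basis of $\ell_2$, put
\[
\theta=\sum_{n\geq0}s^nL^n\varphi\otimes\delta_n\in AF\otimes\ell_2 .
\]
Its marginal on $A$ is $\sum_ns^{2n}L^n\sigma'L^{*n}=\sigma$. As $AF$ is finite dimensional, $\theta\in AFE$ for some finite dimensional subspace $E\subset\ell_2$. Let $b$ be the compression to $E$ of $s^{-1}$ times the backward shift. Then
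\begin{equation}\label{three}
L\theta=b\theta=f\theta .
\end{equation}

The unit vector $\theta_t=Z_t^{-1/2}V_t\theta\in ABEF$ has marginal $\omega_t$ on $AB$. By \eqref{three}, it is the image of $\theta$ under an injective map $A\to AB$, and equally under an injective map $E\to BE$, and under an injective map $F\to BF$. An injective map on one side of a bipartition preserves the Schmidt rank. So the Schmidt ranks of $\theta_t$ across
\[
E\,|\,ABF,\qquad ABE\,|\,F,\qquad BE\,|\,AF,\qquad AE\,|\,BF
\]
do not depend on $t$. By Lemma \ref{kato}, each of the four entropies in $I(A:B|E)$ differs from its value at $t=0$ by $O(t^2)$. At $t=0$ the system $B$ is pure, so $I(A:B|E)=0$. This proves (1).

\medskip
{\bf The upper bound for $\Ecs$.} The state $\omega_t$ and its marginal on $A$ both have rank $\dim A$ for all $t$. Its marginal on $B$ is a $2\times2$ matrix of trace one and determinant $Z_t^{-2}t^2\Var_\sigma(L)$. Lemma \ref{kato} gives
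\begin{equation}\label{mutual}
I(A:B)_{\omega_t}=2\Var_\sigma(L)\,t^2\log(1/t)+O(t^2).
\end{equation}
Let $\sigma=\sum_rp_ru_ru_r^*$ attain $\V$. For $0<\eps<1$, the states $\sigma_r=(1-\eps)u_ru_r^*+\eps\sigma$ are invertible, and $\sigma=\sum_rp_r\sigma_r$. Thus $\omega_t$ is a mixture, with weights $p_r+O(t^2)$, of the states \eqref{pencil} built from the $\sigma_r$. Applying \eqref{mutual} to each of them, we obtain
\[
\limsup_{t\downarrow0}\frac{\Ecs(\omega_t)}{t^2\log(1/t)}\leq\sum_rp_r\Var_{\sigma_r}(L).
\]
The right hand side tends to $\V$ as $\eps\to0$.

\medskip
{\bf The lower bound for $E_I$.} We may assume that $\V>0$. For each $t$, choose a pure extension $\psi$ of $\omega_t$ with $D(\psi)\leq2E_I(\omega_t)+t^2$. By \eqref{chain} and the preceding bound, $D(\psi)\leq Kt^2\log(1/t)$ for some constant $K$ and all small $t$. By \eqref{rule}, strong subadditivity and \eqref{intform},
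\begin{align*}
D(\psi)\geq I(B:AA'|B')&\geq S(B|B')-S(B|AB')\\
&=\int_0^\infty\sum_{j=0}^1\big(g_{B'}(\lambda,\psi_j)-g_{AB'}(\lambda,\psi_j)\big)\frac{d\lambda}{\lambda}.
\end{align*}
Both summands are non-negative by Lemma \ref{var}(3). Fix $0<\eps<1$ and $0<\gamma<\V$, and keep only $j=1$ and $t^{2-\eps}\leq\lambda\leq1$. The tuple $(tL,0)$ shows that $g_{AB'}(\lambda,\psi_1)\leq\lambda t^2\|L\|^2$. Together with Lemma \ref{key}, this gives, for small $t$,
\[
2E_I(\omega_t)+t^2\geq\gamma(2-\eps)\,t^2\log(1/t)-\|L\|^2t^2 .
\]
Divide by $2t^2\log(1/t)$, let $t\downarrow0$, and then let $\eps\to0$ and $\gamma\to\V$. In view of \eqref{chain}, this proves (2).
\end{proof}

\begin{rmrk}\label{qubits}
Take $A=\C^2$, $\sigma=\frac12 1_A$ and $L=e_0e_1^*$. Writing $e_{ij}=e_i\otimes e_j$, we get the two-qubit states
\[
\omega_t=\frac{e_{00}e_{00}^*+(e_{10}+te_{01})(e_{10}+te_{01})^*}{2+t^2}.
\]
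Here $\Var_{uu^*}(L)=|\langle e_1,u\rangle|^4$. By convexity $\V\geq\frac14$, and the vectors $(e_0\pm e_1)/\sqrt2$ give equality. Hence $E_I(\omega_t)\sim\frac14t^2\log(1/t)$, while $\Esq(\omega_t)=O(t^2)$.

This already rules out monogamy for qubits. On qubits $A,B_1,\dots,B_N$, let $w_0,w_1,\dots,w_N$ be the basis vectors having $e_1$ at exactly one site, $w_0$ corresponding to $A$. Let $t=(N-1)^{-1/2}$ and normalize the vector $w_0+t(w_1+\dots+w_N)$. Its marginal on each $AB_i$ is $\omega_t$. Therefore
\[
\sum_{i=1}^NE_I(A:B_i)=\Big(\frac18+o(1)\Big)\log N,\qquad E_I(A:B_1\cdots B_N)\leq\log2 .
\]
\end{rmrk}

\section{Separation of $E_I$ from $\Esq$ on antisymmetric states}\label{secanti}
In this section $A=B=\C^d$, and $\psi$ is a pure extension of $\alpha_d$. Thus
\[
\psi=\sum_{j,k=1}^de_j\otimes e_k\otimes\psi_{jk},\qquad\psi_{jk}=-\psi_{kj}\in A'B'F .
\]
We use the notation of Subsection \ref{subvar} with $C=A$ and $\K=BA'B'F$, so that $\psi_j=\sum_ke_k\otimes\psi_{jk}$. We first prove an inequality between the operators $n_X$ and then take logarithms. A similar order of steps appears in the proof of weak monotonicity by Lin, Kim and Hsieh \cite{LKH23}.

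\subsection{Superadditivity of the operators $n_X$:}

\begin{lma}\label{super}
We have $n_{A'}+n_{B'}\leq n_{BA'B'}$.
\end{lma}
\begin{proof}
Let $x=(x_j)$ and $y=(y_j)$ be tuples of operators on $A'$ and on $B'$ respectively. Define operators on $BA'B'$ by
\[
\tilde y_j=\sum_ke_je_k^*\otimes y_k,\qquad z_j=x_j-\tilde y_j,
\]
where $e_je_k^*$ acts on $B$. By antisymmetry,
\[
\tilde y\cdot\psi=\sum_{j,k}e_j\otimes y_k\psi_{jk}=-\sum_ky_k\psi_k=-\,y\cdot\psi .
\]
Hence $z\cdot\psi=x\cdot\psi+y\cdot\psi$. Next, $\sum_j\tilde y_j\tilde y_j^*=\sum_ky_ky_k^*$, so $N(\tilde y)=N(y)$. Since $x_j^*$ commutes with $y_k$,
\begin{align*}
\sum_j\langle\psi,\tilde y_jx_j^*\psi\rangle&=\sum_{i,j,k}\langle x_j\psi_{ij},y_k\psi_{ik}\rangle\\
&=\sum_i\Big\langle\sum_jx_j\psi_{ji},\sum_ky_k\psi_{ki}\Big\rangle=\langle x\cdot\psi,y\cdot\psi\rangle .
\end{align*}
Therefore $N(z)=N(x)+N(y)-2\re\langle x\cdot\psi,y\cdot\psi\rangle$. The cross terms now cancel, and we obtain
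\[
\|z\cdot\psi\|^2+N(z)=\|x\cdot\psi\|^2+N(x)+\|y\cdot\psi\|^2+N(y).
\]
So for every $v\in\K$, the expression maximized in Lemma \ref{var}(1) takes at $z$ the sum of its values at $x$ and at $y$. Taking the supremum over $x$ and $y$ proves the lemma.
\end{proof}

\subsection{Passage to entropies:}

\begin{lma}\label{logs}
Let $P$ be an orthogonal projection of rank $d\geq2$ on $\K$, and let $c=\frac1{d+1}$. Suppose that
\[
n_1\geq cP,\qquad n_2\geq cP,\qquad n_1+n_2\leq n_3\leq1,
\]
and that the range of $P$ lies in the spectral subspace of each $n_i$ for $(0,1)$. Put $s_i=\frac1d\Tr P\big(\log(1-n_i)-\log n_i\big)$. Then
\[
s_1+s_2-2s_3\geq2\log\frac{2d}{d-1}.
\]
\end{lma}
\begin{proof}
Let $\eps>0$. The logarithm is operator concave and operator monotone, so
\[
\log(n_1+\eps)+\log(n_2+\eps)\leq2\log\Big(\frac{n_1+n_2}{2}+\eps\Big)\leq2\log(n_3+2\eps)-2\log2 .
\]
We take the trace against $P/d$. The hypothesis on the range of $P$ allows us to let $\eps\to0$, which gives
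\begin{equation}\label{first}
\tfrac1d\Tr P\big(2\log n_3-\log n_1-\log n_2\big)\geq2\log2 .
\end{equation}

For a positive definite operator $u$, put $\Phi(u)=\Tr P\big(\log(u+cP)-\log u\big)$. The resolvent formula for the derivative of the logarithm yields
\[
\Phi(u)=\int_0^c\!\int_0^\infty\Tr\big[\big(P(u+aP+r)^{-1}P\big)^2\big]\,dr\,da .
\]
Inversion reverses the operator order, and $\Tr X^2\leq\Tr Y^2$ whenever $0\leq X\leq Y$. Hence $\Phi$ is decreasing. Take $u=1+\eps-n_3$. By hypothesis, $u\leq1+\eps-2cP$, and $1+\eps-n_i\geq u+cP$ for $i=1,2$. Consequently, for $i=1,2$,
\begin{align*}
\Tr P\big(\log(1+\eps-n_i)-\log u\big)&\geq\Phi(u)\geq\Phi(1+\eps-2cP)\\
&=d\log\frac{1+\eps-c}{1+\eps-2c}.
\end{align*}
Letting $\eps\to0$, we get
\begin{equation}\label{second}
\tfrac1d\Tr P\big(\log(1-n_i)-\log(1-n_3)\big)\geq\log\frac{d}{d-1},\qquad i=1,2 .
\end{equation}
The lemma follows on adding \eqref{first} and the two inequalities \eqref{second}.
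\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The marginals of $\alpha_d$ are maximally mixed, so
\[
I(A:B)=2\log d-\log\binom d2=\log\frac{2d}{d-1}.
\]
By \eqref{chain}, it suffices to show that $D(\psi)\geq\log\frac{2d}{d-1}$ for every pure extension $\psi$.

Since $\rho_A=\frac1d1_A$, we have $\rho_\K=\sum_j\psi_j\psi_j^*=P/d$ for a projection $P$ of rank $d$. For the trivial tensor factor $X=\C$ of $\K$, this gives $n_\C=P/(d+1)$. By Lemma \ref{var} and Lemma \ref{super}, the operators $n_1=n_{A'}$, $n_2=n_{B'}$ and $n_3=n_{BA'B'}$ satisfy the hypotheses of Lemma \ref{logs}. In view of \eqref{logform}, its conclusion reads
\[
S(A|A')+S(A|B')-2S(A|BA'B')\geq2\log\frac{2d}{d-1}.
\]
Exchanging $A$ and $B$ only changes the sign of $\psi$. Hence $S(A|B')=S(B|B')$ and $S(A|BA'B')=S(B|AA'B')$. The left hand side above therefore equals $I(A:BB'|A')+I(B:AA'|B')$, which is at most $2D(\psi)$ by \eqref{rule}.

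\medskip
(2) We insert (1) into the pigeonhole argument which Lancien et al.\ \cite{LDHPAW16} used for other measures. Let $d=2^m+1$, and consider the totally antisymmetric unit vector on $d$ copies $A,B_1,\dots,B_{2^m}$ of $\C^d$. For $0\leq j\leq m$, put $a_j=E_I(A:B_1\cdots B_{2^j})$. This sequence is non-decreasing, because $E_I$ does not increase under local operations \cite{YHW08}. The marginal on $AB_1$ is $\alpha_d$, so $a_0\geq\frac12\log2$. By \eqref{chain}, $a_m\leq\log d$. Hence there is $j<m$ with
\[
\frac{a_{j+1}}{a_j}\leq\Big(\frac{2\log d}{\log2}\Big)^{1/m}\leq(2m+2)^{1/m}.
\]
Let $B$ consist of the first $2^j$ of the systems $B_i$, and $C$ of the next $2^j$. By symmetry, $E_I(A:B)=E_I(A:C)=a_j$, while $E_I(A:BC)=a_{j+1}$. It remains to take $m$ large.
\end{proof}

\begin{crlre}
We have $\Esq(\alpha_d)<E_I(\alpha_d)$ for every $d\geq4$. Moreover, there is a sequence of states along which $\Esq\to0$ and $E_I\to\infty$.
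\end{crlre}
\begin{proof}
Compare Theorem \ref{main2}(1) with \eqref{csw}. For odd $d\geq5$, we have $d+3<2d$. For even $d\geq4$, we have $2d^3-(d+2)^2(d-1)=(d-2)^2(d+1)>0$. This proves the first assertion. Both measures are additive, so the states $\alpha_d^{\otimes\lfloor\sqrt d\rfloor}$ give the second.
\end{proof}

\begin{rmrk}
In both of our families, the gap between $\Esq$ and $\Ecs$ lies, exactly or to leading order, in the first inequality of \eqref{chain}. We have not decided whether the second inequality can be strict. Nor have we decided whether $E_I$ controls the trace distance to the separable states uniformly in the dimension, a property whose consequences are discussed in \cite{LW17}. Theorem \ref{main2} shows that the states $\alpha_d$, which refute this property for $\Esq$, do not refute it for $E_I$.
\end{rmrk}

\end{document}
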